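\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\PGL}{\mathcal{PGL}}
\newcommand{\imS}{\mathcal{S}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{A short proof that differential signatures classify algebraic curves}
\author{Claude}
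\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a positive-dimensional algebraic group of projective transformations of the complex plane. Kogan, Ruddy and Vinzant proved that there are two rational differential invariants, of order at most $\dim G$, whose signature curves decide the $G$-equivalence of generic algebraic curves. We give a short proof of this theorem. Castelnuovo's rationality theorem is replaced by Euclidean division in the highest jet coordinate, Ovsiannikov's stabilization theorem is not needed, and genericity comes down to one Vandermonde determinant. The argument also shows that $G$ acts generically freely on jets of order $\dim G$, and it recovers the formula for the degree of a signature curve.
\end{abstract}

\section{Introduction}

When a group acts on a class of geometric objects, one wants a test that tells whether two of them lie in the same orbit. For plane curves, such a test comes from Cartan's moving frames \cite{Cartan}. One evaluates two differential invariants along a curve and records the relation between them. This relation is the \emph{signature} of the curve. Signatures were brought into object recognition by Calabi, Olver, Shakiban, Tannenbaum and Haker \cite{COSTH}, and a general construction for Lie group actions is due to Fels and Olver \cite{FO}.

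Invariants produced by moving frames are local and often involve radicals; see \cite{Kr} for a recent account. For algebraic curves one prefers rational invariants, so that the signature is algebraic too. Burdis, Kogan and Hong \cite{BKH} defined \emph{classifying} pairs of rational invariants, exhibited such pairs for the affine and projective groups, and showed how their signatures decide equivalence. Kogan, Ruddy and Vinzant \cite{KRV} then treated all groups at once. Our purpose is to give a simpler proof of their main theorem, \cite[Theorem 2.37]{KRV}.

\begin{result}\label{res1}
Every closed subgroup $G\subset\PGL(3)$ of dimension $r>0$ has a classifying pair of rational differential invariants, of order at most $r$. Whenever $\binom{d+2}{2}-2\geq r$, two generic curves of degree $d$ are $G$-equivalent exactly when the signature curves given by this pair coincide. See Theorem~\ref{thm:main}.
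\end{result}

The word \emph{generic} means that the defining polynomials are taken from a fixed nonempty Zariski-open subset of $\C[x,y]_{\leq d}$.

The only earlier proof that we know is the original one; the later accounts \cite{DR,Ko} quote the result from \cite{KRV}. We keep two of its ingredients. Rosenlicht's theorem says that rational invariants separate generic orbits. The uniqueness of solutions of an ordinary differential equation turns equality of jets into equality of curves, as it already does in \cite{BKH}. The rest changes as follows.
\begin{enumerate}
\item In \cite{KRV}, two generators of the field of invariants are obtained from Castelnuovo's theorem that unirational complex surfaces are rational. We use the fact that $G$ acts affinely on the highest jet coordinate. Once L\"uroth's theorem has given the first generator, the second is an invariant polynomial of least positive degree in that coordinate. The division lemma behind this is due to Miyata \cite{Mi}, and we include its proof. The affine structure of jet bundles is classical, and is used at high orders in \cite{KL}.
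\item In \cite{KRV}, the order of the second invariant is found first, by invariant differentiation and Ovsiannikov's stabilization theorem \cite[Theorem 5.11]{Ol}. We simply work at the first order where two independent invariants exist. That this order equals $r$ then follows from the classification argument itself.
\item In \cite{KRV}, generic curves are shown to be non-exceptional by a dimension count involving Bertini's theorem and a differential equation. We solve a square linear system near a jet of $y=x^d$. This is the classical construction of osculating curves by Wronskians.
\item We compare two curves over a smooth point of their signature, using the first invariant as a local coordinate. The proof of Result~\ref{res1} then needs no study of symmetry groups and no separate case for constant signatures.
\end{enumerate}
Apart from basic facts such as Chevalley's theorem on constructible sets, the proof of Result~\ref{res1} quotes only the theorems of Rosenlicht and L\"uroth. Both are also used in \cite{KRV}.

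The same lemmas give the second result of \cite{KRV} with little extra work.

\begin{result}\label{res2}
The degree of a signature curve is determined by the degree of the curve, the order of its symmetry group, and the degree and base points of the signature map. Among curves of degree at most $d$, it is largest for the generic curve of degree $d$. See Theorems~\ref{thm:degree} and~\ref{thm:generic-degree}.
\end{result}

Section~\ref{sec:class} contains the whole proof of Result~\ref{res1}. Section~\ref{sec:degree} derives Result~\ref{res2}, and Section~\ref{sec:disc} closes with some comments. We do not revisit the explicit degree computations for the classical groups in \cite[Section 4]{KRV}.

\section{Invariants of jets and classification by signatures}\label{sec:class}

We collect the facts about fields of invariants in Section~\ref{sec:fields} and construct the two invariants in Section~\ref{sec:pair} (Theorem~\ref{thm:pair}). Section~\ref{sec:generic} shows that a generic curve has generic jets (Lemma~\ref{lem:osc}). Section~\ref{sec:sig} compares curves with equal signatures and proves the main theorem (Theorem~\ref{thm:main}).

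\subsection{Fields of invariants}\label{sec:fields}

These are the two classical theorems that we quote.

\begin{theorem}[Rosenlicht {\cite{Ro}}; see {\cite[\S2.3]{PV}}]\label{thm:ros}
Let an algebraic group $G$ act regularly on an irreducible complex variety $Z$. Then
\[
\trdeg_\C \C(Z)^G=\dim Z-\max_{z\in Z}\dim Gz.
\]
Any finite set of generators of $\C(Z)^G$ \emph{separates orbits} on some nonempty Zariski-open set $W$. That is, the generators are regular on $W$, and two points of $W$ lie in one orbit if and only if every generator takes the same value at both.
\end{theorem}

\begin{theorem}[L\"uroth, in Gordan's form; see {\cite[Chapter 1]{Sch}}]\label{thm:lur}
A field between $\C$ and $\C(x_1,\dots,x_m)$ of transcendence degree one over $\C$ is generated over $\C$ by one element.
\end{theorem}

The next lemma is from \cite{Mi}; see also \cite[Theorem 3.1]{AHK}.

\begin{lemma}\label{lem:div}
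Let a group $G$ act by automorphisms on a rational function field $E(t)$, preserving both $E$ and $Et+E$. If $E(t)^G\neq E^G$, then $E(t)^G=E^G(f)$, where $f\in E[t]$ is an invariant polynomial of least positive degree.
\end{lemma}

\begin{proof}
The action preserves $E[t]$ and degrees. By the uniqueness in Euclidean division, it commutes with taking quotients, remainders, and polynomial parts of rational functions. Hence, in the finite continued fraction
\[
h=A_0+1/(A_1+1/(A_2+\cdots)),\qquad A_i\in E[t],
\]
of an invariant $h$, all the $A_i$ are invariant. So $E(t)^G$ is generated by invariant polynomials, and $f$ exists. Dividing an invariant polynomial by $f$ gives an invariant quotient and an invariant remainder. The remainder lies in $E^G$ by the choice of $f$. Induction on the degree gives $E[t]^G=E^G[f]$.
\end{proof}

\subsection{A generating pair of differential invariants}\label{sec:pair}

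From now on $G$ is a closed subgroup of $\PGL(3)$ of dimension $r>0$, not necessarily connected.

By a \emph{graph} we mean the germ of a curve $y=f(x)$ with $f$ holomorphic. The $n$-jets of graphs form the space $J^n=\C^{n+2}$ with coordinates $x,y_0,\dots,y_n$, where $y_0=y$ and $y_k$ records $f^{(k)}$. This is a dense open subset of the irreducible variety of $n$-jets of all smooth curve germs in $\CP$. The group $G$ acts regularly on that variety by moving germs, and all orbits below refer to this action. Put
\[
E_n=\C(J^n),\qquad L_n=E_n^G .
\]
Elements of $L_n$ are the \emph{rational differential invariants} of order at most $n$.

The total derivative $D=\partial_x+\sum_{k\geq0}y_{k+1}\partial_{y_k}$ is differentiation along graphs. It maps $E_n$ into $E_ny_{n+1}+E_n$, and it kills only constants. For $g\in G$ and $h\in E_n$, the chain rule gives
\begin{equation}\label{eq:chain}
g^*(Dh)=\frac{D(g^*h)}{D(g^*x)} .
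\end{equation}

\begin{definition}\label{def:pair}
A \emph{separating pair of order $s\geq1$} consists of invariants $K_1\in L_{s-1}\setminus\C$ and $K_2\in L_s\setminus L_{s-1}$ that together separate orbits on a nonempty Zariski-open set $W\subset J^s$. As in \cite{BKH,KRV}, the pair is \emph{classifying} if, moreover, $s=r$ and $K_1$ alone separates orbits on a nonempty Zariski-open subset of $J^k$, where $k$ is the order of $K_1$.
\end{definition}

\begin{theorem}\label{thm:pair}
For some $s$ with $1\leq s\leq r$, there is a separating pair of order $s$ such that
\[
L_{s-1}=\C(K_1),\qquad L_s=\C(K_1,K_2).
\]
\end{theorem}

\begin{proof}
Let $\rho_n$ be the largest dimension of an orbit of $n$-jets. Then $\rho_0\geq1$ and $\rho_n\leq\rho_{n+1}\leq r$. Let $s$ be the least integer with $\rho_s\leq s$. We have $1\leq s\leq r$ and $s-1<\rho_{s-1}\leq\rho_s\leq s$, so $\rho_{s-1}=\rho_s=s$. By Theorem~\ref{thm:ros}, the fields $L_{s-1}$ and $L_s$ have transcendence degrees one and two. By Theorem~\ref{thm:lur}, $L_{s-1}=\C(K_1)$ for some $K_1$.

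We claim that $E_s=E_{s-1}(t)$ for some $t$ with $g^*t\in E_{s-1}t+E_{s-1}$ for all $g\in G$.

If $s\geq2$, take $t=y_s$. Indeed, $g^*y_s=D(g^*y_{s-1})/D(g^*x)$ by \eqref{eq:chain}, and the denominator lies in $E_1\subset E_{s-1}$.

If $s=1$, choose $u\in\{x,y\}$ algebraically independent of $K_1$, and take $t=Du/DK_1$. Any $h\in E_0$ satisfies $dh=a\,du+b\,dK_1$ with $a,b\in E_0$, so that $Dh/DK_1=at+b$. Taking $h=x$ and $h=y$ shows that $y_1=Dy/Dx\in E_0(t)$. Taking $h=g^*u$ and using \eqref{eq:chain} shows that $g^*t=D(g^*u)/DK_1\in E_0t+E_0$.

Lemma~\ref{lem:div} now gives $L_s=L_{s-1}(K_2)$ for some $K_2\notin L_{s-1}$. The pair separates orbits by Theorem~\ref{thm:ros}.
\end{proof}

\begin{example}
For the special Euclidean group, $s=3$. The familiar pair
\[
K_1=\frac{y_2^2}{(1+y_1^2)^3},\qquad K_2=\frac{(1+y_1^2)y_3-3y_1y_2^2}{(1+y_1^2)^3}
\]
has the form given by the proof, with $K_2$ linear in $t=y_3$. For the group of rotations about the origin, $s=1$ and $K_1=x^2+y^2$. Here $t=1/(2x+2yy_1)$, and
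\[
K_2=\frac{xy_1-y}{x+yy_1}=\frac{x-2K_1t}{y}
\]
is a polynomial in $t$, though not in $y_1$.
\end{example}

\subsection{Jets of generic curves}\label{sec:generic}

Let $V\subset J^n$ be Zariski-open. Say that $F\in\C[x,y]_{\leq d}$ \emph{meets} $V$ if there is a point $p$ with $F(p)=0$ and $F_y(p)\neq0$ at which the $n$-jet of $\{F=0\}$ lies in $V$.

\begin{lemma}\label{lem:osc}
\hfill
\begin{enumerate}
\item[(a)] If some $F\in\C[x,y]_{\leq d}$ meets $V$, then a generic one does.
\item[(b)] If $V\neq\emptyset$ and $1\leq n\leq\binom{d+2}{2}-2$, then some $F\in\C[x,y]_{\leq d}$ meets $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The jet is a regular function of $(F,p)$ where $F_y(p)\neq0$. So the polynomials meeting $V$ form a constructible set, by Chevalley's theorem. By the implicit function theorem, this set is open in the Euclidean topology. Being nonempty, it contains a nonempty Zariski-open set.

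(b) Replacing $V$ by its preimage in a higher jet space, assume that $n=\binom{d+2}{2}-2$. There are then $n+1$ monomials $M_0,\dots,M_n$ of degree at most $d$ other than $y$. Given $z\in J^n$, we look for $F=y-\sum c_iM_i$ such that
\begin{equation}\label{eq:osc}
(D^kF)(z)=0,\qquad k=0,\dots,n.
\end{equation}
This is a square linear system for the $c_i$, with matrix $\big((D^kM_i)(z)\big)$.

Let $z_0$ be the jet of $y=x^d$ at $x=1$. On this curve $x^ay^b=x^{a+db}$, and the only two monomials of degree at most $d$ that become equal are $x^d$ and $y$. So the $M_i$ become powers $x^{e_i}$ with distinct exponents. The matrix at $z_0$ is $\big(e_i(e_i-1)\cdots(e_i-k+1)\big)$, which row-reduces to the invertible Vandermonde matrix $(e_i^k)$. The solution at $z_0$ is $F=y-x^d$.

By continuity, for every $z$ near $z_0$ the system has a solution $F$ with $F_y\neq0$ at the base point of $z$. The equations \eqref{eq:osc} are those of implicit differentiation, so they say that $z$ is a jet of $\{F=0\}$. Since $V$ is dense in the Euclidean topology, we can take $z\in V$.
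\end{proof}

\subsection{Signatures and equivalence}\label{sec:sig}

Fix any separating pair $K_1,K_2$ of order $s$, with its open set $W$. The set
\[
U=\{z\in W \mid DK_1(z)\neq0,\ \ (\partial K_2/\partial y_s)(z)\neq0\}
\]
is nonempty and Zariski-open in $J^s$. If a graph has its $s$-jet $z$ in $U$, then $K_1$ is a local coordinate on it. So along the graph
\[
K_2=\varphi(K_1)
\]
for a unique holomorphic germ $\varphi$ at $K_1(z)$. We call $\varphi$ the \emph{local signature} of the graph.

\begin{lemma}\label{lem:local}
Let $\gamma,\gamma'$ be graphs with $s$-jets $z,z'\in U$ and the same local signature $\varphi$. Then exactly one $g\in G$ satisfies $gz=z'$, and it maps $\gamma$ onto $\gamma'$.
\end{lemma}

\begin{proof}
The pair takes the same values at $z$ and $z'$, so $gz=z'$ for some $g\in G$. For any such $g$, the germ $g\gamma$ is a graph with jet $z'$, and by invariance its local signature is $\varphi$. Thus $g\gamma$ and $\gamma'$ both solve the equation $K_2-\varphi(K_1)=0$. Since $K_1$ does not involve $y_s$, the $y_s$-derivative of the left side is $\partial K_2/\partial y_s$, which is nonzero at $z'$. Near $z'$ the equation therefore reads $y_s=H(x,y_0,\dots,y_{s-1})$ with $H$ holomorphic. Differentiating it repeatedly determines every Taylor coefficient of a solution from $z'$. Hence $g\gamma=\gamma'$.

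For uniqueness, suppose that $hz=z$ with $h\in G$. Choose a graph $\gamma_0$ with jet $z$ that is not contained in a line. By what we have just proved, $h\gamma_0=\gamma_0$. Since $h$ preserves the coordinate $K_1$ on $\gamma_0$, it fixes $\gamma_0$ pointwise. The fixed points of a nontrivial projective transformation lie on finitely many lines, so $h$ is the identity.
\end{proof}

\begin{corol}\label{cor:order}
Points of $U$ have trivial stabilizer in $G$. The pair of Theorem~\ref{thm:pair} has order $s=r$ and is classifying.
\end{corol}

\begin{proof}
The first claim is the uniqueness in Lemma~\ref{lem:local}. It gives $\rho_s=r$, while $\rho_s=s$ in the proof of Theorem~\ref{thm:pair}. If $K_1$ has order $k$, then $K_1\in L_k\subset L_{s-1}=\C(K_1)$. So $K_1$ generates $L_k$, and Theorem~\ref{thm:ros} shows that it separates orbits on a nonempty open subset of $J^k$.
\end{proof}

A \emph{curve} will now mean an irreducible algebraic curve in $\C^2$. When applying elements of $G$, we identify a curve with its closure in $\CP$. We write $X\cong_G Y$ if $gX=Y$ for some $g\in G$.

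\begin{definition}
A point of a curve $X$ is \emph{good} if the germ of $X$ there is a graph with $s$-jet in $U$. The curve is \emph{good} if it has a good point, in which case all but finitely many of its points are good. The \emph{signature map} of a good curve is the rational map
\[
\sigma_X=(K_1|_X,K_2|_X)\colon X\dashrightarrow\C^2 .
\]
Its image is denoted by $\imS_X$. Since $K_1|_X$ is not constant, the Zariski closure $\overline{\imS_X}$ is an irreducible curve, the \emph{signature curve} of $X$.
\end{definition}

\begin{proposition}\label{prop:global}
Good curves $X$ and $Y$ are $G$-equivalent if and only if $\overline{\imS_X}=\overline{\imS_Y}$.
\end{proposition}

\begin{proof}
If $Y=gX$, then by invariance $\sigma_Y(gp)=\sigma_X(p)$ for all but finitely many $p\in X$. So the signature curves agree.

Conversely, let $S$ be the common signature curve. The good points of $X$ map onto all but finitely many points of $S$, and so do those of $Y$. Choose good points $p\in X$ and $q\in Y$ over one smooth point $c$ of $S$. The graphs of the local signatures at $p$ and $q$ are curve germs at $c$ contained in $S$. As $S$ is smooth at $c$, both equal the germ of $S$. By Lemma~\ref{lem:local}, some $g\in G$ maps the germ of $X$ at $p$ onto the germ of $Y$ at $q$. Irreducible curves that share a germ are equal, so $gX=Y$.
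\end{proof}

\begin{theorem}\label{thm:main}
Let $G\subset\PGL(3)$ be a closed subgroup of dimension $r>0$. Then $G$ has a classifying pair of rational differential invariants, of order at most $r$. For any classifying pair and any $d\geq1$ with $\binom{d+2}{2}-2\geq r$, there is a nonempty Zariski-open set $\mathcal P_d\subset\C[x,y]_{\leq d}$ such that
\[
X\cong_G Y\quad\Longleftrightarrow\quad\overline{\imS_X}=\overline{\imS_Y}
\]
for all curves $X,Y$ defined by polynomials in $\mathcal P_d$.
\end{theorem}

\begin{proof}
The pair exists by Theorem~\ref{thm:pair} and Corollary~\ref{cor:order}. A generic polynomial in $\C[x,y]_{\leq d}$ is irreducible of degree $d$, and it meets $U\subset J^r$ by Lemma~\ref{lem:osc}. So there is a nonempty Zariski-open set $\mathcal P_d$ whose elements define good curves. Proposition~\ref{prop:global} applies to them.
\end{proof}

\begin{remark}\label{rem:const}
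Proposition~\ref{prop:global} extends to all the \emph{non-exceptional} curves of \cite[Definition 2.25]{KRV}. Those on which $K_1$ is not constant are good, if $W$ is the domain of separation chosen there. On each of the others $K_1$ equals a constant $c$, and at all but finitely many points the $k$-jet lies in the domain of separation of $K_1$ and satisfies $\partial K_1/\partial y_k\neq0$.

Let $p\in X$ and $q\in Y$ be such points, on two curves with the same $c$. Some $g\in G$ takes the $k$-jet at $p$ to the $k$-jet at $q$. As in Lemma~\ref{lem:local}, the equation $K_1=c$ has only one solution with the latter jet, so $gX=Y$. Taking $Y=X$ shows that $X$ has infinitely many symmetries and that $K_2|_X$ is constant too. These curves therefore have one-point signatures, and the point determines the equivalence class.
\end{remark}

\section{The degree of a signature curve}\label{sec:degree}

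We first count the points in a fiber of the signature map, and then deduce the statements of Result~\ref{res2}. They correspond to Theorems 2.38, 3.8 and 3.13 of \cite{KRV}. Fix a classifying pair. By Remark~\ref{rem:const}, every non-exceptional curve with a nonconstant signature map is good, so it is enough to treat good curves.

For a good curve $X$, let $\nu\colon\widetilde X\to\CP$ be the normalization of its projective closure, and let $\tilde\sigma\colon\widetilde X\to\CP$ be the morphism extending $\sigma_X$. Write $\Sym(X,G)=\{g\in G\mid gX=X\}$.

\begin{lemma}\label{lem:fiber}
The group $\Sym(X,G)$ is finite, and its order is the degree of $\tilde\sigma$ onto its image.
\end{lemma}

\begin{proof}
The group acts on $\widetilde X$ and preserves the fibers of $\tilde\sigma$. A generic fiber lies over a smooth point of the signature curve and consists of good points. If $p,q$ are in such a fiber, the proof of Proposition~\ref{prop:global} gives a symmetry taking $p$ to $q$. Any such symmetry takes the jet at $p$ to the jet at $q$, so it is unique by Lemma~\ref{lem:local}. Thus the action on the fiber is simply transitive.
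\end{proof}

Let $\F$ be the irreducible form defining the projective closure of $X$. Let $\bs=[\sigma_0,\sigma_1,\sigma_2]$ be any three forms of equal degree such that $\sigma_0|_X\not\equiv0$ and $\sigma_X=(\sigma_1/\sigma_0,\sigma_2/\sigma_0)$ on $X$. Denote their common zero set by $Bl(\bs)$, and set
\[
\mult_p(\F,\bs)=\min_{a\in\CP}\, m_p(\F,\,a_0\sigma_0+a_1\sigma_1+a_2\sigma_2),
\]
where $m_p$ is the intersection multiplicity at $p$.

\begin{theorem}\label{thm:degree}
For a good curve $X$,
\[
|\Sym(X,G)|\cdot\deg\overline{\imS_X}\ =\ \deg\F\cdot\deg\bs-\sum_{p\in Bl(\bs)}\mult_p(\F,\bs).
\]
\end{theorem}

\begin{proof}
For a form $H$ we have $m_p(\F,H)=\sum_{\nu(q)=p}\ord_qH$; see \cite[Chapter 7]{Fu}. For $q\in\widetilde X$ put $b_q=\min_i\ord_q\sigma_i$. If $\ell_a\subset\CP$ is the line with coefficients $a$, then
\begin{equation}\label{eq:ord}
\ord_q(a_0\sigma_0+a_1\sigma_1+a_2\sigma_2)=b_q+\ord_q(\tilde\sigma^*\ell_a).
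\end{equation}
The last term is nonnegative, and it vanishes unless $\tilde\sigma(q)\in\ell_a$. A generic line misses the images of the finitely many points over $p$. Hence $\mult_p(\F,\bs)=\sum_{\nu(q)=p}b_q$, and this is zero for $p\notin Bl(\bs)$.

Now sum \eqref{eq:ord} over all $q$, for generic $a$. The left side gives $\deg\F\cdot\deg\bs$ by B\'ezout's theorem. The divisor $\tilde\sigma^*\ell_a$ has degree $|\Sym(X,G)|\cdot\deg\overline{\imS_X}$ by Lemma~\ref{lem:fiber}.
\end{proof}

\begin{theorem}\label{thm:generic-degree}
Let $\binom{d+2}{2}-2\geq r$. The degrees of the signature curves of good curves of degree at most $d$ have a finite maximum $\delta$. A generic curve of degree $d$ attains it.
\end{theorem}

\begin{proof}
Substituting the formulas of implicit differentiation into $K_1$ and $K_2$ gives a vector $\bs$ whose degree is bounded in terms of $d$ and the pair. So $\delta$ is finite, by Theorem~\ref{thm:degree}.

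Let $X$ attain $\delta$. The functions $K_1^iK_2^j$ with $i+j<\delta$ are linearly independent on $X$. So their Wronskian $\Delta$ with respect to $D$, which lies in some $E_n$ with $n\geq r$, is nonzero at some good point of $X$. Apply Lemma~\ref{lem:osc}(a) to the set of $n$-jets over $U$ at which $\Delta\neq0$. It shows that a generic curve of degree $d$ is good and that these functions remain independent on it. Its signature curve therefore has degree at least $\delta$.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof gives two facts beyond Result~\ref{res1}. First, for $r\geq2$ the invariant $K_2$ can be taken polynomial in $y_r$, and any invariant polynomial in $y_r$ of least positive degree will do. It would be useful to know whether this description speeds up the computation of classifying pairs. Second, $G$ acts freely at a generic point of $J^r$, even if it is disconnected. For general analytic actions of connected groups, freeness results at sufficiently high order are due to Adams and Olver \cite{AO}.

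The authors of \cite{KRV} ask whether classifying pairs always exist over $\R$. L\"uroth's theorem and Lemma~\ref{lem:div} hold over any field, which is not true of Castelnuovo's theorem. This does not answer the question, because generators of a real field of invariants need not separate real orbits \cite[Remark 2.7]{KRV}.

\begin{thebibliography}{99}

\bibitem{AO} S.~Adams and P.~J.~Olver, Prolonged analytic connected group actions are generically free, \emph{Transform. Groups} 23 (2018), 893--913.

\bibitem{AHK} H.~Ahmad, M.~Hajja and M.~Kang, Rationality of some projective linear actions, \emph{J. Algebra} 228 (2000), 643--658.

\bibitem{BKH} J.~M.~Burdis, I.~A.~Kogan and H.~Hong, Object-image correspondence for algebraic curves under projections, \emph{SIGMA} 9 (2013), 023.

\bibitem{COSTH} E.~Calabi, P.~J.~Olver, C.~Shakiban, A.~Tannenbaum and S.~Haker, Differential and numerically invariant signature curves applied to object recognition, \emph{Int. J. Comput. Vision} 26 (1998), 107--135.

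\bibitem{Cartan} \'E.~Cartan, \emph{La m\'ethode du rep\`ere mobile, la th\'eorie des groupes continus et les espaces g\'en\'eralis\'es}, Hermann, 1935.

\bibitem{DR} T.~Duff and M.~Ruddy, Signatures of algebraic curves via numerical algebraic geometry, arXiv:2005.04783.

\bibitem{FO} M.~Fels and P.~J.~Olver, Moving coframes II. Regularization and theoretical foundations, \emph{Acta Appl. Math.} 55 (1999), 127--208.

\bibitem{Fu} W.~Fulton, \emph{Algebraic Curves}, Benjamin, 1969.

\bibitem{Ko} I.~A.~Kogan, Invariants: computation and applications, arXiv:2412.13306.

\bibitem{KRV} I.~A.~Kogan, M.~Ruddy and C.~Vinzant, Differential signatures of algebraic curves, \emph{SIAM J. Appl. Algebra Geom.} 4 (2020), 185--226. Statement numbers refer to arXiv:1812.11388.

\bibitem{Kr} B.~Kruglikov, On radicals in differential invariants: global theory vs moving frames, arXiv:2609.04080.

\bibitem{KL} B.~Kruglikov and V.~Lychagin, Global Lie--Tresse theorem, \emph{Selecta Math.} 22 (2016), 1357--1411.

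\bibitem{Mi} T.~Miyata, Invariants of certain groups I, \emph{Nagoya Math. J.} 41 (1971), 69--73.

\bibitem{Ol} P.~J.~Olver, \emph{Equivalence, Invariants, and Symmetry}, Cambridge University Press, 1995.

\bibitem{PV} V.~L.~Popov and E.~B.~Vinberg, Invariant theory, in \emph{Algebraic Geometry IV}, Encyclopaedia Math. Sci. 55, Springer, 1994.

\bibitem{Ro} M.~Rosenlicht, Some basic theorems on algebraic groups, \emph{Amer. J. Math.} 78 (1956), 401--443.

\bibitem{Sch} A.~Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
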